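\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\m}{\mathbf{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{Population dynamics with uniform ancestral memory\\ beyond the solvable cases}
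\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a multi-type population in which each individual reproduces according to the type of a uniformly chosen member of its lineage. Bertoin showed that when the mean reproduction matrix has rank one, the mean population size is equivalent to an exponential times a power of the generation. We treat every irreducible matrix. The Malthusian parameter is the inverse of the explosion time of a Lotka--Volterra system, the correction to exponential growth is always of polynomial size, and it has an asymptotic equivalent in terms of the rescaled trajectory of that system. We give a necessary and sufficient condition for the correction to be a power, and identify the exponent. The condition can fail for positive matrices on three types: the correction may be log-periodic, or have no exponent at all.
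\end{abstract}

\section{Introduction}

The mean growth of an irreducible multi-type branching process is described by the Perron--Frobenius theorem. Our purpose is to find what replaces this description when reproduction depends on the whole ancestral lineage. We work with the model introduced by Bertoin \cite{B}, which we first recall.

Let $S$ be a finite set of types. A reproduction law is attached to each $s\in S$, and $R(s,t)<\infty$ denotes the mean number of children of type $t$ under this law. In the branching process without memory, an individual uses the law attached to its own type. In the model with uniform ancestral memory, an individual at generation $n$ whose lineage carries the types $s_0,\ldots,s_n$ (its own being $s_n$) picks $j$ uniformly in $\{0,\ldots,n\}$ and uses the law attached to $s_j$. We write $\Z_n$ for the $n$-th generation, and $\E_s$ for the expectation when there is one initial ancestor, of type $s$.

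Sharp estimates for $\E_s(|\Z_n|)$ have been obtained for two families of matrices. Bertoin and Mallein \cite{BM1} treated reinforced Galton--Watson processes, where $R$ is a diagonal matrix plus a matrix with identical rows; see also \cite{BM3}. Bertoin \cite[Theorem 1]{B} treated matrices of rank one, $R=\m\bsigma$ with $\bsigma$ a positive probability vector, and proved that
\begin{equation}\label{E:power}
\E_s(|\Z_n|)\sim c(s)\,n^{\alpha(s)}M^n
\end{equation}
whenever $m(s)>0$, with explicit constants. Both works follow the analytic approach to urns of Flajolet and co-authors \cite{FDP,FGP}, and both depend on solving a differential system by quadratures. For general stochastic matrices, the types along a lineage form a reinforced chain. Large deviation principles for its empirical measure were established by Budhiraja and Waterbury \cite{BW} for positive matrices, and by Budhiraja, Waterbury and Zoubouloglou \cite{BWZ} for irreducible ones. These results concern the exponential scale only.

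We assume nothing about the rank or the values of the entries of $R$. Call a type \emph{fertile} if its row is nonzero and \emph{sterile} otherwise, and say that $s$ \emph{leads to} $t$ if $R^k(s,t)>0$ for some $k\geq1$. Our standing assumption is
\begin{equation}\label{E:A}
R\neq0,\text{ and every fertile type leads to every type.}
\end{equation}
It covers all nonzero irreducible matrices, as well as the matrices of \cite{B}. Remark \ref{R:red} explains what happens without it.

Here is a special case of our results. Let $1/M$ be the explosion time of
\[F_s'=F_s\sum_{t\in S}R(s,t)F_t,\qquad F_s(0)=1,\qquad s\in S.\]
Then for every fertile $s$,
\[\E_s(|\Z_n|)=n^{O(1)}M^n\quad\text{and}\quad \frac{\E_s(|\Z_{n+1}|)}{\E_s(|\Z_n|)}=M+O\left(\frac{\log^{14}n}{n}\right).\]
We also obtain an asymptotic equivalent of $\E_s(|\Z_n|)$, and we determine exactly when it has the form \eqref{E:power}. For reversible matrices, and so for all irreducible matrices on two types, \eqref{E:power} holds up to a slowly varying factor. In general it is false. For instance,
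\begin{equation}\label{E:ex}
R=\begin{pmatrix}2&3&2\\1&2&6\\3&1&4\end{pmatrix}\qquad\text{gives}\qquad \E_s(|\Z_n|)\sim\psi_s(\log n)\,8^n,
\end{equation}
where each $\psi_s$ is positive, periodic and not constant.

The main results are stated and proved in Section 2. Since the differential system is no longer solved, we have to continue its solution beyond the disk of convergence without knowing how it behaves near the explosion time. This is done by a comparison argument that applies at every scale. Section 3 contains applications and counterexamples.

\section{Main results}

Fix $\blambda\in\R^S$. As in \cite{B}, we study the weighted means
\[a_n(s)=\E_s\Bigg(\sum_{\mathfrak z\in\Z_n}\exp\bigg(\sum_{j=0}^n\lambda(s_j)\bigg)\Bigg),\]
where $s_0,\ldots,s_n$ are the types along the lineage of $\mathfrak z$. For a vector $v$, let $F(\cdot\,;v)$ be the solution of the Lotka--Volterra system
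\begin{equation}\label{E:LV}
F_s'=F_s\,(RF)_s,\qquad F(0;v)=v.
\end{equation}
We shall see that $F(\cdot\,;\e^{\blambda})$ explodes at a finite time $T$. We set
\[M=1/T\quad\text{and}\quad u(\tau)=T\e^{-\tau}F\big(T-T\e^{-\tau};\e^{\blambda}\big),\qquad\tau\geq0.\]
The rescaled trajectory $u$ solves $u_s'=u_s((Ru)_s-1)$. We also need the polynomials
\begin{equation}\label{E:Q}
Q_{k,s}(v)=\frac1{k!}\sum_{s_1,\ldots,s_k\in S}\ \prod_{j=0}^k v_{s_j}\prod_{i=1}^k\Bigg(\sum_{j=0}^{i-1}R(s_j,s_i)\Bigg),\qquad s_0=s.
\end{equation}
Throughout, $c$ and $C$ are positive constants which may depend on $R$ and $\blambda$ and may change from line to line.

\begin{theorem}\label{T1}
Assume \eqref{E:A} and let $s$ be fertile. As $n\to\infty$:
\begin{enumerate}
\item[(i)] $c\,n^{-C}\leq M^{-n}a_n(s)\leq C\log^4n$;
\item[(ii)] $a_{n+1}(s)/a_n(s)=M+O(n^{-1}\log^{14}n)$;
\item[(iii)] uniformly over the integers $k$ with $\log^{31}n\leq k\leq n$,
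\[a_n(s)=M^{n+1}\,Q_{k,s}\big(u(\log(n/k))\big)\left(1+O\left(\frac{\log^{15}n}{\sqrt k}\right)\right).\]
\end{enumerate}
\end{theorem}

For $k=n$, (iii) is an identity. The point is that $k$ may be as small as a power of $\log n$, so that the correction to $M^n$ is read off the trajectory $u$ at time $\log n-O(\log\log n)$. We do not claim that the powers of the logarithm are optimal, but the error in (ii) is not $O(1/n)$ in general (Section \ref{S:cyc}).

The next statement delimits the validity of \eqref{E:power}. Write $d(s,t)$ for the least $k\geq0$ such that $R^k(s,t)>0$.

\begin{theorem}\label{T2}
Assume \eqref{E:A}.
\begin{enumerate}
\item[(i)] The sequence $M^{-n}a_n(s)$ is regularly varying for every fertile $s$ if and only if $Ru(\tau)$ has a finite limit $\gamma$ as $\tau\to\infty$. Its index is then
\[\alpha(s)=\max\{\gamma_t-d(s,t):\gamma_t>0\}-1.\]
When $\gamma_s>0$, we have $\alpha(s)=\gamma_s-1$ and
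\begin{equation}\label{E:rv}
a_n(s)\sim M^{n+1}\,\frac{u_s(\log n)}{\Gamma(\gamma_s)}.
\end{equation}
\item[(ii)] An estimate $a_n(s)\sim c(s)n^{\alpha(s)}M^n$ with $c(s)>0$ holds for every fertile $s$ if and only if, in addition, the improper integral $I=\int_0^\infty(Ru(\tau)-\gamma)\dd\tau$ converges. When $\gamma_s>0$, we have $c(s)=\e^{\lambda(s)+I_s}/\Gamma(\gamma_s)$.
\end{enumerate}
\end{theorem}

For positive matrices, \eqref{E:rv} has a counterpart that requires no convergence. Let $\Omega$ be the set of limit points of $u(\tau)$ as $\tau\to\infty$. When $u$ is bounded and $v\in\Omega$, we shall see that $z\mapsto F(1-z;v)$ extends analytically to a sector
\[\mathcal V=\{z\neq0:\Re z>-\kappa|\Im z|\},\qquad\kappa>0.\]
Let $\mathcal H$ be the path $y\mapsto1-\frac\kappa2|y|+iy$, $y\in\R$, and define
\begin{equation}\label{E:H}
H_s(v)=\frac1{2\pi i}\int_{\mathcal H}\exp\left(z+\int_z^1(RF)_s(1-\zeta;v)\dd\zeta\right)\dd z.
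\end{equation}

\begin{theorem}\label{T3}
Assume \eqref{E:A}, that $u$ is bounded, and that $\liminf_{\tau\to\infty}(Ru(\tau))_s>0$. These conditions hold for every $\blambda$ and every fertile $s$ when the nonzero rows of $R$ are positive. Then $H_s$ is continuous and positive on $\Omega$, and for any continuous extension of $H_s$ to $\R_+^S$,
\[a_n(s)\sim M^{n+1}\,u_s(\log n)\,H_s\big(u(\log n)\big).\]
In particular $a_n(s)\asymp M^nu_s(\log n)$.
\end{theorem}

\subsection{Connection to a Lotka--Volterra system}

We write $|v|=\sum_s|v_s|$, and $\overline R$, $\underline R$ for the largest and smallest positive entries of $R$. By \eqref{E:A}, no column of $R$ vanishes and every fertile type lies on a cycle. Versions of the first lemma for special matrices appear in \cite{B,BM1}.

\begin{lemma}\label{L:gf}
We have $a_n(s)=Q_{n,s}(\e^{\blambda})$, and $F(y;v)=\sum_nQ_n(v)y^n$. For $v\geq0$, the radius of convergence of this series is the explosion time of \eqref{E:LV}.
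\end{lemma}

\begin{proof}
An individual with lineage $s_0,\ldots,s_{i-1}$ has on average $i^{-1}\sum_{j<i}R(s_j,s_i)$ children of type $s_i$. Multiplying over generations gives the first claim. Next, the derivation $\sum_tv_t(Rv)_t\partial_{v_t}$ maps $\prod_{j\leq n}v_{s_j}$ to the same product times $\sum_{t}\sum_{j\leq n}R(s_j,t)v_t$. It therefore maps $Q_{n,s}$ to $(n+1)Q_{n+1,s}$, and since $Q_{0,s}(v)=v_s$, the $Q_n(v)$ are the Taylor coefficients of the solution. The last claim is Pringsheim's theorem.
\end{proof}

The polynomial $Q_{n,s}$ is homogeneous of degree $n+1$ and has nonnegative coefficients. This yields the scaling relation $F(y;rv)=rF(ry;v)$, and the \emph{majorant principle}: if $|w_t|\leq v_t$ for all $t$, then $|F_s(z;w)|\leq F_s(|z|;v)$ as long as $|z|$ is less than the explosion time of $F(\cdot\,;v)$. Summing over the last index in \eqref{E:Q}, we also get
\begin{equation}\label{E:step}
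Q_{n+1,s}(v)\leq\overline R\,|v|\,Q_{n,s}(v),\qquad v\geq0.
\end{equation}
The minimum $f$ of the coordinates of $F$ over a cycle satisfies $f'\geq\underline Rf^2$ almost everywhere. Hence
\begin{equation}\label{E:cycle}
\text{if }F_t(y)\geq x\text{ for all }t\text{ on a cycle, explosion occurs by time }y+1/(\underline Rx).
\end{equation}
In particular $T<\infty$.

It is convenient to move the explosion time to $1$. We set
\[G(y)=F(y;T\e^{\blambda})=\sum_{n\geq0}b_ny^n,\qquad b_n=T^{n+1}a_n,\qquad\beta_n=Rb_n.\]
Thus $u(\log(1/r))=rG(1-r)$, and
\begin{equation}\label{E:rec}
(n+1)b_{n+1}(s)=\sum_{k=0}^nb_k(s)\beta_{n-k}(s).
\end{equation}
The flow property and scaling give
\begin{equation}\label{E:flow}
F(\zeta;rG(y))=rG(y+r\zeta),\qquad Q_k(rG(y))=r^{k+1}G^{(k)}(y)/k!.
\end{equation}
The coordinates of $G$ are positive and nondecreasing on $(-\infty,1)$, and the sterile ones are constant.

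\begin{lemma}\label{L:real}
For $0<r\leq1$, we have $1/\overline R\leq r|G(1-r)|\leq C\log(\e/r)$.
\end{lemma}

\begin{proof}
The lower bound follows by integrating $|G|'\leq\overline R|G|^2$ up to the explosion time. For the upper bound, let $t$ be fertile and choose $t=t_0,t_1,\ldots,t_p=t$ with $R(t_i,t_{i-1})>0$. Put $x=Kr^{-1}\log(\e/r)$ and suppose that $G_t(1-r)\geq x$. If $G_{t_{i-1}}\geq x$ at some time, then $r/(2p)$ time units later,
\[G_{t_i}\geq G_{t_i}(0)\,(\e/r)^{\underline RK/(2p)}\geq x,\]
provided that $K$ exceeds a constant independent of $r$. So all the $G_{t_i}$ are at least $x$ at time $1-r/2$. For $K>2/\underline R$, \eqref{E:cycle} then forces explosion before time $1$, a contradiction.
\end{proof}

\begin{lemma}\label{L:lower}
For every fertile $s$ and $n\geq1$, we have $b_n(s)\geq c\,n^{-C}$.
\end{lemma}

\begin{proof}
Let $B_n=\sum_{k\leq n}|b_k|$. By \eqref{E:rec}, for $m\geq n$,
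\[B_{m+1}\leq B_n+\frac{\overline R}{n+1}B_m^2.\]
If $B_n\leq(n+1)/(4\overline R)$, induction gives $B_m\leq2B_n$ for all $m$, and $G$ does not explode at $1$. Hence $B_n>(n+1)/(4\overline R)$ for every $n$. As no column of $R$ vanishes, there is an integer $j$ such that $j\sum_{k\leq n}|\beta_k|\geq n+1$ for every $n$.

Now consider $\Pi=\prod_tG_t^j=\sum_n\pi_ny^n$. Since $\Pi'=j\,\Pi\sum_t(RG)_t$,
\[(n+1)\pi_{n+1}=j\sum_{k=0}^n\pi_k|\beta_{n-k}|\geq(n+1)\min_{k\leq n}\pi_k,\]
and so $\pi_n\geq\pi_0>0$ for all $n$. By \eqref{E:A}, there is a sequence $s=s_0,s_1,\ldots,s_p$ which has positive weight in \eqref{E:Q} and contains every type at least $j$ times. Therefore $G_s^{(p)}=p!\,Q_{p,s}(G)$ dominates $c\,\Pi$ coefficientwise, that is, $(n+p)^pb_{n+p}(s)\geq c\pi_0$. The remaining $b_n(s)$ are positive because $s$ lies on a cycle.
\end{proof}

\subsection{Analytic continuation of the generating function}

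The key to all three theorems is that a bound on the real trajectory yields a $\Delta$-domain in the sense of \cite[Chapter VI]{FS}, with a quantified opening.

\begin{proposition}\label{P:cont}
There are constants $c_0,C_0>0$ with the following property. Let $U\geq1$ and $0\leq r_0<1$ be such that $r|G(1-r)|\leq U$ for all $r\in(r_0,1]$, and set $\kappa=c_0U^{-2}$. Then $G$ extends analytically to
\[\Delta=\big\{z:\ |z|<1+\kappa,\ \ \Re z-1<\kappa|\Im z|,\ \ |z-1|>C_0U^2r_0\big\},\]
and $|G(z)|\leq C_0U^3/|z-1|$ on $\Delta$.
\end{proposition}

The proof builds on an idea from \cite[Lemma 9]{B}: a complex solution that falls behind its real majorant lives longer than the majorant. There it is used once, starting from the origin. We use it from every point $1-r$, and the next lemma makes the delay uniform in $r$.

\begin{lemma}\label{L:second}
Under the hypothesis of Proposition \ref{P:cont}, at every point $y=1-r$ with $r\in(r_0,1]$,
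\[G_t\leq CU(RG)_t\ \text{ for fertile }t,\qquad (RG)_t^2\leq CU(RG')_t\ \text{ for all }t,\]
where $C$ does not depend on $U$ or $r_0$.
\end{lemma}

\begin{proof}
Let $t$ be fertile and put $\rho=2U/G_t(y)\geq2r$. If $\rho>1$, the first inequality follows from $(RG)_t(y)\geq(RG)_t(0)>0$. Otherwise $G_t(1-\rho)\leq U/\rho=G_t(y)/2$, so that
\[\log2\leq\int_{1-\rho}^y(RG)_t(x)\dd x\leq\rho\,(RG)_t(y),\]
which is again the first inequality. It can be rewritten as $G_t^2\leq CUG_t'$.

The second inequality is trivial for sterile $t$. If $t$ is fertile, then $R(t,t')>0$ for some fertile $t'$. As the sterile coordinates are constant, it follows that $(RG)_t\leq C\sum R(t,t')G_{t'}$, where the sum is over fertile $t'$. We conclude by Cauchy--Schwarz and the bound $G_{t'}^2\leq CUG_{t'}'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cont}]
By the majorant principle, $G$ is analytic on the disk $|z-y|<1-y$ for each real $y<1$, and $|G(z)|\leq|G(y+|z-y|)|$ there. Letting $y\to-\infty$, we see that $G$ is analytic on the half-plane $\Re z<1$, with $|G(z)|\leq|G(\Re z)|$.

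Fix $r\in(r_0,1]$ and set
\[w=rG(1-r),\qquad q=Rw,\qquad\omega=RQ_1(w),\qquad\eta=\frac1{2(1+\overline R)U}.\]
By \eqref{E:step}, $(RQ_k(w))_t\leq\omega_t(2\eta)^{1-k}$ for $k\geq1$. Taking real parts in
\[\log\frac{F_t(\zeta;w)}{w_t}=\sum_{k\geq0}(RQ_k(w))_t\frac{\zeta^{k+1}}{k+1}\]
at $\zeta=\pm i\eta$, we obtain
\[\log\frac{|F_t(\pm i\eta;w)|}{w_t}\leq-\omega_t\eta^2\Bigg(\frac12-\frac14\sum_{j\geq1}4^{-j}\Bigg)\leq-\frac{\omega_t\eta^2}3.\]
Lemma \ref{L:second} and \eqref{E:flow} give $\omega_t\geq q_t^2/(C_1U)$ for a constant $C_1\geq1$. With $\delta=\eta^2/(3C_1U)$, we thus have $\omega_t\eta^2/3\geq\delta q_t^2\geq\delta(q_t-1/4)$. On the other hand, $F_t(-\delta;w)\geq w_t\e^{-\delta q_t}$ because $RF$ is nondecreasing. Hence
\[|F_t(\pm i\eta;w)|\leq\e^{\delta/4}F_t(-\delta;w)\qquad\text{for all }t\in S.\]
We now restart the system from $\pm i\eta$. Note that $\e^{\delta/4}(1+\delta/4)-\delta\leq1-\delta/4$. By the majorant principle and scaling, for $|\zeta|\leq1+\delta/4$,
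\[|F_t(\pm i\eta+\zeta;w)|\leq\e^{\delta/4}F_t\big(\e^{\delta/4}|\zeta|-\delta;w\big)\leq2F_t(1-\delta/4;w).\]
In other words, $G$ extends to the two disks with centers $1-r\pm i\eta r$ and radius $(1+\delta/4)r$, and on these disks
\begin{equation}\label{E:disk}
|G|\leq2|G(1-\delta r/4)|.
\end{equation}
If two such disks intersect, their intersection meets the segment between their centers, which lies in the half-plane. All these extensions therefore agree.

Choose $c_0$ so that $\kappa\leq\eta^2/12$ and $\kappa\eta\leq\delta/4$, and let $z=1+x+iy\in\Delta$. Note that $|z-1|\leq3$. If $x\leq-\eta^2|z-1|/8$, then $z$ lies in the half-plane and
\[|G(z)|\leq\big|G(1-\eta^2|z-1|/8)\big|\leq\frac{8U}{\eta^2|z-1|}.\]
Otherwise $|x|\leq|z-1|/2\leq|y|$, and
\[y^2<(1+\kappa)^2-(1+x)^2\leq3\kappa+\tfrac34\eta^2\leq\eta^2.\]
Take $r=|y|/\eta\leq1$. Then $0\leq r+x<(1+\delta/4)r$, so $z$ belongs to one of the two disks, and \eqref{E:disk} gives
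\[|G(z)|\leq\frac{8U}{\delta r}\leq\frac{16U\eta}{\delta|z-1|}.\]
Both bounds are at most $CU^3/|z-1|$. We have used the hypothesis only at scales larger than $c|z-1|/U^2$, and these exceed $r_0$ when $C_0$ is large.
\end{proof}

We shall apply Proposition \ref{P:cont} for large $n$ in two ways. When $u$ is bounded, we take $U$ constant and $r_0=0$. In general, Lemma \ref{L:real} allows $U=C\log n$ and $r_0=n^{-2}$. In both cases $\Delta$ contains
\[\big\{z:\ |z|\leq1+\kappa/2,\ \ \Re z\leq1-1/n+\tfrac\kappa2|\Im z|\big\},\]
and we write $\mathcal C_n$ for the boundary of this set. On $\mathcal C_n$ we have $|z-1|\geq1/(2n)$ and $|z|\geq1-2/n+\kappa|z-1|/6$. So for $m=O(n)$,
\begin{equation}\label{E:cauchy}
b_m=\frac1{2\pi i}\int_{\mathcal C_n}G(z)z^{-m-1}\dd z,\qquad|z|^{-m-1}\leq C\e^{-c\kappa m|z-1|}\ \text{ on }\mathcal C_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
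The lower bound is Lemma \ref{L:lower}. Proposition \ref{P:cont} and \eqref{E:cauchy} give $|b_n|\leq CU^3\log(2/\kappa)$, with $U=C\log n$.
\end{proof}

\subsection{Regularity of the coefficients}

We next prove parts (ii) and (iii) of Theorem \ref{T1}. Cauchy's formula controls the increments of $b_n(s)$ only in absolute terms, whereas $b_n(s)$ may be polynomially small. To get a relative bound we shall also use the recursion \eqref{E:rec}. Set
\[L=\log n,\qquad\ell=\lfloor nL^{-3}\rfloor,\qquad h=\lfloor nL^{-9}\rfloor,\qquad\nu=\lceil L\rceil,\]
and write $\nabla f_k=f_{k+1}-f_k$. We denote by $\epsilon_n$ any quantity which is $O(n^{-A})$ for every $A$, uniformly in the other indices.

\begin{lemma}\label{L:bal}
For $n/2\leq m\leq n$, $\ell\leq j\leq2\ell$ and $s\in S$,
\[\sum_{k=j}^{m-\ell}|\nabla b_k(s)|\,\beta_{m-k}(s)\leq CL^{13}\,b_{m+1}(s)+\epsilon_n.\]
\end{lemma}

\begin{proof}
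We first check that on any interval of at most $3h$ integers in $[\ell,2n]$, each $k\mapsto b_k(t)$ is within $\epsilon_n$ of a polynomial of degree at most $\nu$. In \eqref{E:cauchy}, the part of $\mathcal C_n$ where $|z-1|\geq L^8/n$ contributes $O(nL^3\e^{-cL^3})$. On the rest of $\mathcal C_n$, fix $k_0$ in the interval and write $z^{-k-1}=z^{-k_0-1}\e^{-(k-k_0)\log z}$. Since $|(k-k_0)\log z|\leq1$, replacing the exponential by its Taylor polynomial of degree $\nu$ causes an error $O(nL^3/\nu!)$. Both errors are $\epsilon_n$.

Next, let $P_1,P_2$ be polynomials of degree at most $\nu$, and let $J$ be an interval of integers with $h\leq|J|\leq2h$. We claim that
\begin{equation}\label{E:poly}
\sum_{k\in J}|\nabla P_1(k)P_2(k)|\leq\frac{C\nu^4}h\sum_{k\in J}|P_1(k)P_2(k)|.
\end{equation}
We may assume $P_1\neq0$. The polynomial $W=P_2\nabla P_1$ has degree at most $2\nu$. By Markov's inequality \cite[Chapter 5]{BE}, $\max|W'|\leq8\nu^2\max|W|/(|J|-1)$ on the convex hull of $J$. So $|W|$ is at least half its maximum at $ch/\nu^2$ points of $J$, and
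\[\max_J|W|\leq C_2\nu^2h^{-1}\sum_J|W|.\]
Put $\theta=h/(6C_2\nu^3)$. At most $3\nu\theta$ points of $J$ lie within distance $\theta$ of a zero of $P_1$, and by the last display they carry at most half of $\sum_J|W|$. At every other point, factoring $P_1$ gives
\[\left|\frac{P_1(k+1)}{P_1(k)}-1\right|\leq\left(1+\frac1\theta\right)^\nu-1\leq\frac{2\nu}\theta.\]
This proves \eqref{E:poly}.

Finally, split $[j,m-\ell]$ into such intervals $J$, and apply \eqref{E:poly} to the polynomials approximating $b_k(s)$ and $\beta_{m-k}(s)$. By Theorem \ref{T1}(i), the approximation errors add up to $\epsilon_n$. We conclude with \eqref{E:rec} and $\nu^4/h\leq CL^{13}/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
We omit the type $s$ from the notation. Let $n/2\leq m<n$ and $\ell\leq j\leq2\ell$. Subtracting two consecutive instances of \eqref{E:rec} gives
\begin{equation}\label{E:diff}
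(m+2)\nabla b_{m+1}=-b_{m+1}+b_j\beta_{m+1-j}+\sum_{k=0}^{j-1}b_k\nabla\beta_{m-k}+\sum_{k=j}^m\beta_{m-k}\nabla b_k.
\end{equation}
By \eqref{E:rec} and \eqref{E:step}, we can choose $j$ so that
\[b_j\beta_{m+1-j}\leq(m+2)b_{m+2}/\ell\leq CL^3b_{m+1}.\]
Together with Lemma \ref{L:bal}, this shows that the right-hand side of \eqref{E:diff} is at most $CL^{13}b_{m+1}+\epsilon_n$ in absolute value, apart from the terms with $k<j$ or $k>m-\ell$.

We treat those terms by induction. Let $K=C_3L^{13}/n$, with $C_3$ a large constant. Suppose that for some $0\leq i<\nu$ and some $E_i\geq0$,
\begin{equation}\label{E:ind}
|\nabla b_k(t)|\leq iKb_k(t)+E_i\qquad\text{for all }t\in S\text{ and }n/2+3i\ell\leq k\leq n.
\end{equation}
This holds for $i=0$ with $E_0=n$. Multiplying by $R$ gives the same bound for $\beta$, with $CE_i$ in place of $E_i$. If $m+1\geq n/2+3(i+1)\ell$, these bounds apply to all the remaining terms of \eqref{E:diff}, whose total is therefore at most
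\[iK\sum_{k=0}^mb_k\beta_{m-k}+CE_i\sum_{k\leq2\ell}|b_k|\leq iK(m+1)b_{m+1}+C\ell LE_i.\]
Here we used $\sum_{k\leq2\ell}|b_k|\leq C|G(1-1/\ell)|$ and Lemma \ref{L:real}. Dividing by $m+2$, we obtain \eqref{E:ind} for $i+1$, with $E_{i+1}=CL^{-2}E_i+\epsilon_n$. Neither $C_3$ nor these error terms depend on $i$.

Since $3\nu\ell\leq n/2$ and $n(CL^{-2})^\nu=\epsilon_n$, after $\nu$ steps we get
\[|\nabla b_n(s)|\leq CL^{14}n^{-1}b_n(s)+\epsilon_n.\]
For fertile $s$, Lemma \ref{L:lower} absorbs the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
The argument is a discrete form of the Post--Widder inversion formula \cite[Chapter VII]{W}. Let $r=k/n$, and let $X$ be the number of trials preceding the $(k+1)$-th success in a Bernoulli sequence with parameter $r$. By \eqref{E:flow},
\[Q_{k,s}\big(u(\log(n/k))\big)=\sum_mb_m(s)\binom mkr^{k+1}(1-r)^{m-k}=\E\big(b_X(s)\big).\]
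Chernoff's bounds for the binomial law show that the event $\{|X-n|>nL/\sqrt k\}$ has probability $O(\e^{-cL^2})$. As $b_m(s)=O(1+m)$ and $\E(X^2)=O(n^2)$, this event contributes $\epsilon_n$ to the expectation, which is negligible by Lemma \ref{L:lower}. Outside this event, part (ii) gives $b_X(s)/b_n(s)=1+O(L^{15}/\sqrt k)$.
\end{proof}

\subsection{Singularity analysis along a bounded trajectory}

When $u$ is bounded, $\kappa$ is a constant, and Proposition \ref{P:cont} gives
\begin{equation}\label{E:normal}
\big|n^{-1}G(1-z/n)\big|\leq C/|z|,\qquad z\in\mathcal V,\ |z|<\kappa n.
\end{equation}
We need the following form of the transfer method of \cite[Chapter VI]{FS}.

\begin{lemma}\label{L:transfer}
Suppose that $u$ is bounded, and let $\Phi$ be a monomial in the coordinates of $G$. Assume that $\Phi(1-z/n)/\Phi(1-1/n)\to\phi(z)$ on $\mathcal V$ as $n\to\infty$ along some subsequence. Then, along this subsequence and whenever $m/n\to x\in(0,\infty)$,
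\[\frac{n\,[y^m]\Phi(y)}{\Phi(1-1/n)}\longrightarrow f(x)=\frac1{2\pi i}\int_{\mathcal H}\e^{xz}\phi(z)\dd z.\]
The function $f$ is real analytic on $(0,\infty)$.
\end{lemma}

\begin{proof}
The logarithmic derivative of $\Phi$ is a linear combination of the coordinates of $G$. Integrating \eqref{E:normal} along a segment and a circular arc, we get
\[\left|\frac{\Phi(1-z/n)}{\Phi(1-1/n)}\right|\leq C(|z|+1/|z|)^C,\qquad z\in\mathcal V,\ |z|<\kappa n.\]
Apply Cauchy's formula on $\mathcal C_n$. The part at distance at least $\kappa$ from $1$ is exponentially small. On the rest, the substitution $y=1-z/n$ leads to the path $\mathcal H$, and the bound in \eqref{E:cauchy} justifies dominated convergence. Finally, $\e^{xz}$ decays exponentially on $\mathcal H$ for $x$ in a complex neighborhood of $(0,\infty)$, whence analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $Ru\to\gamma$. Then $u$ is bounded, because no column of $R$ vanishes. Since $(\log u_t)'\to\gamma_t-1$, we have $\gamma_t\leq1$, and Lemma \ref{L:real} shows that $\gamma\neq0$. The functions $n^{-1}RG(1-z/n)$ converge to $\gamma/z$ for $z>0$, and hence locally uniformly on $\mathcal V$, by \eqref{E:normal} and Vitali's theorem. So for $\Phi=\prod_jG_{s_j}$ and $g=\sum_j\gamma_{s_j}$, Lemma \ref{L:transfer} applies with $\phi(z)=z^{-g}$. Hankel's formula gives
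\begin{equation}\label{E:mono}
[y^n]\Phi(y)=\frac{\Phi(1-1/n)}n\left(\frac1{\Gamma(g)}+o(1)\right),
\end{equation}
and $\Phi(1-1/n)$ is regularly varying with index $g$. Taking $\Phi=G_s$ proves \eqref{E:rv}.

For a general fertile $s$, let $p=\min\{d(s,t):\gamma_t>0\}$, and let $g_*$ be the largest value of $\gamma_t$ among the types with $d(s,t)=p$. The derivative $G_s^{(p)}=p!\,Q_{p,s}(G)$ is a positive combination of monomials $\prod_{j\leq p}G_{s_j}$ with $d(s,s_j)\leq j$. In each of them only $\gamma_{s_p}$ can be nonzero, and every type at distance $p$ from $s$ occurs as $s_p$. The largest index $g$ is therefore $g_*>0$. By \eqref{E:mono}, $n^pb_{n+p}(s)$ is regularly varying with index $g_*-1$. As $0<g_*$ and $\gamma_t\leq1$, we have $g_*-p=\max\{\gamma_t-d(s,t):\gamma_t>0\}$, which is the formula for $\alpha(s)$.

Observe next that
\begin{equation}\label{E:int}
r^{\gamma_t}G_t(1-r)=T\e^{\lambda(t)}\exp\left(\int_0^{\log(1/r)}\big((Ru)_t-\gamma_t\big)\dd\tau\right).
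\end{equation}
If $I$ converges, every $\Phi(1-1/n)$ is thus equivalent to a constant times $n^g$. This proves the direct part of (ii), including the value of $c(s)$.

Conversely, suppose that $b_n(s)$ is regularly varying with index $\alpha(s)$ for every fertile $s$. By Karamata's Abelian theorem \cite[Sections 1.5 and 1.7]{BGT}, $G_s(1-1/x)$ is regularly varying as $x\to\infty$, with index $\gamma_s=\max(\alpha(s)+1,0)$. Since $\log G_s$ is convex, this can be differentiated, and $rG_s'(1-r)/G_s(1-r)\to\gamma_s$. That is, $(Ru)_s\to\gamma_s$. For sterile $s$ the same holds with $\gamma_s=0$.

Suppose finally that $b_n(s)$ is equivalent to a constant times $n^{\alpha(s)}$ for every fertile $s$. If $\alpha(s)\neq-1$, then $r^{\gamma_s}G_s(1-r)$ has a positive finite limit, and $I_s$ converges by \eqref{E:int}. The case $\alpha(s)=-1$ cannot occur. Indeed we would have $\gamma_s=0$, and the formula for $\alpha(s)$ would provide $t$ with $R(s,t)>0$ and $\gamma_t=1$. Then $b_n(t)$, and so $u_t$, would have a positive limit, forcing $\gamma_s>0$.
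\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose first that the nonzero rows are positive. Then \eqref{E:cycle}, applied to loops, gives $u_t\leq1/\underline R$ for fertile $t$, while $u_t\to0$ for sterile $t$. Moreover $(Ru)_s\geq\underline R|u|\geq\underline R/\overline R$. So the hypotheses hold.

Now let $u$ be bounded. It is then Lipschitz, so every $v\in\Omega$ is the limit of $u(\log n)$ along a subsequence, which we fix. By \eqref{E:flow}, $n^{-1}G(1-z/n)=F(1-z;u(\log n))$, which converges to $F(1-z;v)$ near $z=1$. By \eqref{E:normal} and Vitali's theorem, $F(1-z;v)$ extends to $\mathcal V$, is bounded there by $C/|z|$, and is the locally uniform limit of these functions. Thus \eqref{E:H} makes sense. The same argument and dominated convergence show that $H_s$ is continuous on $\Omega$.

For each $t$, Lemma \ref{L:transfer} applies to $\Phi=G_t$ with
\[\phi(z)=\exp\left(\int_z^1(RF)_t(1-\zeta;v)\dd\zeta\right).\]
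It yields a nonnegative analytic function $f_t$ on $(0,\infty)$, with $f_t(1)=H_t(v)$, such that
\begin{equation}\label{E:profile}
b_m(t)/u_t(\log n)\to f_t(x)\qquad\text{whenever }m/n\to x.
\end{equation}

We claim that $f_t\not\equiv0$ when $(Rv)_t>0$. Let $X_n$ take the value $m$ with probability proportional to $b_m(t)(1-1/n)^m$. The mean of $X_n/n$ is $(1-1/n)(Ru(\log n))_t$, which tends to $(Rv)_t$, and its second moment is bounded by \eqref{E:step}. So for some $\chi\in(0,1)$, the probability that $\chi\leq X_n/n\leq1/\chi$ stays bounded away from $0$. By \eqref{E:profile}, this probability tends to $\int_\chi^{1/\chi}f_t(x)\e^{-x}\dd x$, which proves the claim.

Since $(Rv)_s>0$, there is $t$ with $R(s,t)v_t>0$. This type is fertile, and Lemma \ref{L:second} gives $(Rv)_t\geq cv_t>0$. Hence both $f_s$ and $f_t$ have only isolated zeros. By \eqref{E:rec} and Fatou's lemma,
\[H_s(v)=f_s(1)\geq R(s,t)v_t\int_0^1f_s(x)f_t(1-x)\dd x>0.\]
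So $H_s$ is bounded away from $0$ on the compact set $\Omega$. Every subsequence has a further subsequence along which $u(\log n)$ converges, and \eqref{E:profile} therefore shows that $b_n(s)/u_s(\log n)-H_s(u(\log n))\to0$.
\end{proof}

\begin{remark}\label{R:red}
The Malthusian parameter exists without \eqref{E:A}. Let $R$ be any nonnegative matrix, let $s$ lead to a cycle, and let $S'$ be the set of types reached from $s$ by arbitrarily long paths. The system \eqref{E:LV} is autonomous on $S'$; call $T'$ its explosion time. The other types accessible from $s$ lie on no cycle, so their coordinates are obtained by successive integrations and exponentiations and are finite on $[0,T')$. The restriction of $R$ to $S'$ has no zero column, so the proof of Lemma \ref{L:lower} applies with $\Pi=\prod_{t\in S'}G_t^j$. Hence $a_n(s)^{1/n}\to1/T'$.

The upper bound of Theorem \ref{T1}(i), however, may fail. For $\blambda=0$ and the system $F_1'=F_1^2$, $F_2'=2F_1F_2$, $F_3'=F_2F_3$, we find $F_3(y)=\exp(y/(1-y))$, whose coefficients are $\exp((2+o(1))\sqrt n)$.
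\end{remark}

\section{Some applications and counterexamples}

We keep assuming \eqref{E:A}. By \eqref{E:Q}, $\e^{-\lambda(s)}a_n(s)$ is the mean population size for the matrix $R_{\blambda}(s,t)=R(s,t)\e^{\lambda(t)}$. Every example below with $\blambda\neq0$ is therefore also an example about $\E_s(|\Z_n|)$.

\subsection{Comparison with the process without memory}

The first corollary extends to all our matrices the inequality between growth rates found in \cite{B} for rank one.

\begin{corollary}
Let $\varrho$ be the spectral radius of $R_{\blambda}$. Then $M\geq\varrho$, with equality if and only if all the rows of $R_{\blambda}$ have the same sum.
\end{corollary}

\begin{proof}
We may take $\blambda=0$. The restriction of $R$ to the fertile types is irreducible and has spectral radius $\varrho$. Let $\mu$ be its left Perron probability vector, and put $g=\prod_sF_s^{\mu(s)}$. By the arithmetic-geometric inequality,
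\[g'/g\geq\varrho\sum_s\mu(s)F_s\geq\varrho g,\qquad g(0)=1.\]
Hence $T\leq1/\varrho$. Equality requires that there be no sterile type and that all the $F_s$ coincide, so the row sums are equal. Conversely, equal row sums give $F_s(y)=1/(1-\varrho y)$.
\end{proof}

\subsection{Rank one and reversible matrices}

Let us first recover \cite[Theorem 1]{B}. For $R=\m\bsigma$, we have $F_s=\e^{\lambda(s)}B^{m(s)}$, where $B(y)$ is defined by
\[y=\int_1^{B(y)}\frac{\dd x}{\sum_t\sigma(t)\e^{\lambda(t)}x^{m(t)+1}}.\]
With $m_*=\max\m$ and $c_*=m_*\sum_{t:m(t)=m_*}\sigma(t)\e^{\lambda(t)}$, this gives $B(y)^{-m_*}\sim c_*(T-y)$. Hence $\gamma=\m/m_*$, and for $m(s)>0$, \eqref{E:rv} reads
\[a_n(s)\sim\frac{\e^{\lambda(s)}(c_*T)^{-m(s)/m_*}}{\Gamma(m(s)/m_*)}\,n^{m(s)/m_*-1}\,T^{-n}.\]

Call $R$ reversible if $\mu(s)R(s,t)=\mu(t)R(t,s)$ for some positive vector $\mu$. Symmetric matrices, irreducible matrices on two types, and the matrices of reinforced Galton--Watson processes are reversible.

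\begin{corollary}
If $R$ is irreducible and reversible, then $u$ converges for every $\blambda$. Hence $M^{-n}a_n(s)$ is regularly varying for every $s$, with the index given in Theorem \ref{T2}.
\end{corollary}

\begin{proof}
Replacing $F_t$ by $\mu(t)F_t$ and $R(s,t)$ by $R(s,t)/\mu(t)$, we may assume that $R$ is symmetric. In the time scale $\int|F|\dd y$, which runs to infinity by Lemma \ref{L:real}, the vector $x=F/|F|$ solves the replicator equation
\[\dot x_s=x_s\big((Rx)_s-x\cdot Rx\big).\]
By a theorem of Losert and Akin \cite{LA}, every solution of this equation in the simplex converges when $R$ is symmetric. Let $x^*$ be the limit. As $\log x_s$ is bounded above, $(Rx^*)_s\leq x^*\cdot Rx^*$ for all $s$, and so $x^*\cdot Rx^*>0$. Finally $(1/|F|)'=-x\cdot Rx$, whence $u\to x^*/(x^*\cdot Rx^*)$.
\end{proof}

The slowly varying factor cannot be dropped, even for two types. Take $\blambda=0$ and $R=\left(\begin{smallmatrix}1&1\\2&1\end{smallmatrix}\right)$. The ratio $w=F_2/F_1$ satisfies $w'=wF_1$, and one finds
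\[F_1=w\e^{w-1},\qquad T-y=\int_w^\infty\e^{1-x}x^{-2}\dd x.\]
Thus $u_1(\tau)\sim1/\tau$, $u_2(\tau)\to1$ and $\gamma=(1,1)$. By \eqref{E:rv},
\[\E_1(|\Z_n|)\sim\frac{M^{n+1}}{\log n},\qquad\E_2(|\Z_n|)\sim M^{n+1}.\]

\subsection{Cyclic matrices on three types}\label{S:cyc}

Our counterexamples come from the classical rock--paper--scissors dynamics; see \cite{HS,ML}. Let $S=\mathbb Z/3\mathbb Z$, and write $R=[a,b,\theta]$ when $R(s,s)=a$, $R(s,s+1)=b$ and $R(s,s-1)=\theta$. For $x=u/|u|$, a direct computation gives
\begin{equation}\label{E:rps}
\frac{\dd}{\dd\tau}\log(x_1x_2x_3)=\frac{b+\theta-2a}2\,|u|\sum_{i<j}(x_i-x_j)^2.
\end{equation}

\begin{proposition}
Let $\blambda$ be non-constant.
\begin{enumerate}
\item[(i)] For $R=[2,3,1]$, we have $M=2\sum_t\e^{\lambda(t)}$ and $a_n(s)\sim\psi_s(\log n)M^n$, where each $\psi_s$ is continuous, positive, periodic and not constant.
\item[(ii)] For $R=[3,4,1]$, there is a type $s$ such that
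\[\liminf_{n\to\infty}\frac{\log(M^{-n}a_n(s))}{\log n}<\limsup_{n\to\infty}\frac{\log(M^{-n}a_n(s))}{\log n}=0.\]
\item[(iii)] For $R=[3,4,0]$, there is a type $s$ such that $\liminf_n M^{-n}a_{2n}(s)/a_n(s)=0$. In particular, the error in Theorem \ref{T1}(ii) is not $O(1/n)$.
\end{enumerate}
\end{proposition}

Taking $\e^{\blambda}=(1,1,2)$ in (i) yields \eqref{E:ex}.

\begin{proof}
(i) Here $|F|'=2|F|^2$, which gives $M$ and $|u|=1/2$. Thus $u_s'=u_s(u_{s+1}-u_{s-1})$. By \eqref{E:rps}, $u$ moves on a level curve of $u_1u_2u_3$, which is closed and contains no equilibrium. So $u$ is periodic, and none of its coordinates is constant. Theorem \ref{T3} gives the claim with $\psi_s=Mu_sH_s(u)$. If $\psi_s$ were constant, then $b_n(s)$ would converge, and so would $u_s$ by Abel's theorem.

For (ii) and (iii), let $R=[3,4,\theta]$ with $\theta\in\{0,1\}$. We have $|u|\geq1/4$ by Lemma \ref{L:real}, and $u_t\leq1/3$ because $G_t'\geq3G_t^2$. By \eqref{E:rps}, $x_1x_2x_3$ decreases from a value below $1/27$. So $x$ stays away from the center of the simplex, and $u_1u_2u_3$ decays exponentially. However, no single coordinate tends to $0$. Indeed,
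\[\big(\log(u_{s+1}/u_{s+2})\big)'=(3-\theta)u_{s+1}+u_{s+2}-(4-\theta)u_s,\]
so $u_s\to0$ would imply $u_{s+2}\to0$, and in turn $u_{s+1}\to0$, contradicting $|u|\geq1/4$.

(ii) We have just seen that $\limsup\tau^{-1}\log u_s(\tau)=0$ for every $s$, while the $\liminf$ is negative for some $s$. Since $\log u_s$ is Lipschitz, Theorem \ref{T3} concludes.

(iii) The set $\Omega$ is connected, avoids the origin, and is not contained in a coordinate axis. So it contains a point $v$ with exactly one zero coordinate, say $v_{s+1}=0$. Then
\[F_s(1-z;v)=\frac{v_s}{1-3v_s+3v_sz}.\]
If $3v_s=1$, the inequality $F_{s-1}'\geq4F_sF_{s-1}$ would give $F_{s-1}(1-z;v)\geq v_{s-1}z^{-4/3}$ for $0<z<1$, contradicting the bound $C/|z|$. Hence $\chi=(1-3v_s)/(3v_s)$ is positive. Now \eqref{E:profile}, which only requires $u$ to be bounded, holds with $f_s(x)=\e^{-\chi x}/(3v_s)$. Along a subsequence, $b_{2jn}(s)/b_{jn}(s)$ thus tends to $\e^{-\chi j}$ for every integer $j\geq1$, and the claim follows.
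\end{proof}

\end{document}
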